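\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Delaunay-type boundary singularities]{Delaunay-type boundary singularities for the critical equation of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real $s\in(0,n/2)$ we construct Delaunay-type solutions of the Dirichlet problem
$$(-\Delta)^su=u^{\frac{n+2s}{n-2s}},\quad u>0\ \text{ in }\R^n_+,$$
with an isolated singularity on the boundary. Every sufficiently large height occurs, and as the height tends to infinity the period converges to an explicit finite number. This answers, for fractional and polyharmonic operators, a question that del Pino, Musso and Pacard raised for the Laplacian.
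\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $n\ge1$ and $0<s<n/2$, and put
$$a=\tfrac{n-2s}{2},\qquad p=\tfrac{n+2s}{n-2s},\qquad N=(0,\dots,0,1).$$
We look for positive solutions, singular at the origin, of
\begin{equation}\label{pde}
(-\Delta)^su=u^p\ \text{ in }\R^n_+=\{x_n>0\},\qquad u=0\ \text{ in }\R^n\setminus\R^n_+ .
\end{equation}
The Dirichlet condition includes the requirement that $u=O(x_n^s)$ near every boundary point other than the origin. Geometrically, $u^{2/a}|dx|^2$ is a metric of constant fractional curvature which degenerates along the boundary. We work with the integral form of the problem,
\begin{equation}\label{ie}
u(x)=\int_{\R^n_+}G(x,y)u(y)^p\,dy,
\end{equation}
where $G$ is the Dirichlet Green function \eqref{G}.

Interior singularities of the critical equation are modelled on Delaunay (or Fowler) solutions, for which $|x|^au$ is periodic in $\log|x|$. This is the theorem of Caffarelli, Gidas and Spruck \cite{CGS} for $s=1$. Such solutions were constructed for $0<s<1$ by DelaTorre, del Pino, Gonz\'alez and Wei \cite{DDGW}, and for higher orders by Jin and Xiong \cite{JX}. Classification theorems have appeared recently, see \cite{JLiaoX,Ko}.

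Less is known about Dirichlet boundary singularities. For $s=1$ and subcritical exponents above $\frac{n+1}{n-1}$, Bidaut-V\'eron, Ponce and V\'eron \cite{BPV} showed that they are asymptotically homogeneous. Del Pino, Musso and Pacard \cite[Open problem 2]{DMP} asked whether Delaunay-type solutions exist at the critical exponent. Xiong \cite{X} proved estimates and asymptotic symmetry in this case, and Wang and Xiong \cite{WX} answered the question by constructing a global continuum of log-periodic solutions. To our knowledge the question has remained open for every $s\ne1$, including the bilaplacian.

Write
\begin{equation}\label{EF}
u(x)=|x|^{-a}v(t,\theta),\qquad x=e^t\theta,\quad \theta\in\Sp_+=\Sp^{n-1}\cap\R^n_+ .
\end{equation}
For $T>0$ let $\PP_T$ be the cone of continuous functions $v\ge0$ on $\R\times\overline{\Sp}_+$ that
\begin{itemize}
\item depend only on $(t,\theta_n)$ and are nondecreasing in $\theta_n$;
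\item are even and $T$-periodic in $t$, and nonincreasing for $0\le t\le T/2$.
\end{itemize}
The \emph{height} of $v$ is $\|v\|=\max v=v(0,N)$. Suppose that $0\ne v\in\PP_T$ and that $u$ solves \eqref{ie}. We call $v$ a \emph{homogeneous solution} if it is independent of $t$, and a \emph{Delaunay solution} otherwise. In the second case $T$ is the least period of $v$.

Our main results are the following.

\begin{thm}\label{th1}
Let $n\ge1$ and $0<s<n/2$. Homogeneous solutions exist, and the supremum $M_0$ of their heights is finite. For every $M>M_0$ there is a Delaunay solution of height $M$. It is strictly decreasing in $t$ on half a period, and the corresponding $u$ is a smooth solution of \eqref{pde} in $\R^n_+$ with
\begin{equation}\label{twosided}
c\,x_n^s|x|^{-a-s}\le u(x)\le C\,x_n^s|x|^{-a-s},
\end{equation}
where $c,C>0$ depend on the solution.
\end{thm}

\begin{thm}\label{th2}
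Let $T_*$ be the unique positive root of
\begin{equation}\label{Tstar}
(n-2s)\sum_{i=1}^\infty\int_0^1\frac{b^{s-1}\,db}{\big(\sinh^2(iT_*/2)+b\big)^{n/2}}=1 .
\end{equation}
If $v_j\in\PP_{T_j}$ are Delaunay solutions with $\|v_j\|\to\infty$, then $T_j\to T_*$. Moreover, with the kernel $k$ of \eqref{k} and a constant $A_0=A_0(n,s)>0$,
\begin{equation}\label{limit}
\|v_j\|\,v_j(t,\theta)\longrightarrow A_0\sum_{i\in\Z}k(t+iT_*,\theta,N)
\end{equation}
locally uniformly away from $T_*\Z\times\{N\}$. The periods of all Delaunay solutions lie in a compact subinterval of $(0,\infty)$.
\end{thm}

Thus, in every order, boundary singularities need not be asymptotically homogeneous, and there is no bound $u\le C|x|^{-a}$ with $C$ independent of $u$. For $s=1$ we claim no novelty: both phenomena, as well as the finite limiting period, are due to Wang and Xiong. We do not prove that the solution of a given height is unique, nor that every singular solution is periodic.

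The interior construction of \cite{DDGW} takes the period large and uses the bubble as a test function. This cannot work here, because the half-space carries no bubble and long periods do not occur. Local bifurcation would need spectral information on a homogeneous solution, which is not explicit when $n\ge2$. In addition, the comparison principle fails in general for $s>1$.

As in \cite{DDGW,JX}, we make the change of variables \eqref{EF} in the kernel and periodize it. The main point is that the resulting kernel is a superposition of Gaussians in $t$, whatever the order. Hence the cone $\PP_T$ is invariant. The fixed point index of a ball in the cone is then $0$ for short periods and $1$ for long ones, so a solution must cross its boundary.

Index arguments in cones are classical \cite{Am}, and Dancer \cite{Da} used monotone cones to find periodic solutions of semilinear equations. Our blow-up analysis follows Schoen's scheme of isolated simple blow-up, developed for integral equations by Jin, Li and Xiong \cite{JLX}. Equation \eqref{Tstar} is a balance between Green and Robin functions of the type found by Bahri, Li and Rey \cite{BLR}.

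In Section 2 we compute the kernel and prove the invariance of the cone. Section 3 contains a Pohozaev identity, a priori estimates and a rigidity result for long periods. Theorems \ref{th1} and \ref{th2} are proved in Sections 4 and 5.

\section{Set up of the problem}

\subsection{The Green function}
Boggio's formula for the half-space can be written as
\begin{equation}\label{G}
G(x,y)=\mathcal G(|x-y|^2,4x_ny_n),\qquad
\mathcal G(\alpha,\beta)=\kappa\int_0^\beta\frac{b^{s-1}\,db}{(\alpha+b)^{n/2}},
\end{equation}
with $\kappa=\Gamma(n/2)/(4^s\pi^{n/2}\Gamma(s)^2)$. For every $s>0$ and $g\in C_c^\infty(\R^n_+)$, the function $\int G(\cdot,y)g(y)\,dy$, extended by zero, solves $(-\Delta)^su=g$ in $\R^n_+$. See \cite{ADFJS}, and also \cite{RW,FW} for integer $s$ and for $s<1$.

Completing the integral to $(0,\infty)$ gives
\begin{equation}\label{H}
G(x,y)=\gamma|x-y|^{-2a}-H(x,y),\qquad H_0:=H(N,N)=\frac{\kappa\,4^{-a}}{a},
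\end{equation}
where $\gamma>0$ and $H$ is smooth and positive on $\R^n_+\times\R^n_+$. It is immediate from \eqref{G} that
\begin{equation}\label{partials}
|\alpha\,\partial_\alpha\mathcal G|\le\tfrac n2\,\mathcal G,\qquad 0<\beta\,\partial_\beta\mathcal G\le s\,\mathcal G .
\end{equation}
In particular
\begin{equation}\label{loggrad}
|\nabla_x\log G(x,y)|\le\frac n{|x-y|}+\frac s{x_n}.
\end{equation}

\subsection{Formulation on the cylinder}
For $x=e^t\theta$ and $y=e^\tau\sigma$ we have $G(x,y)=e^{-a(t+\tau)}k(t-\tau,\theta,\sigma)$, where
\begin{equation}\label{k}
k(t,\theta,\sigma)=\mathcal G(\varrho^2,4\theta_n\sigma_n),\qquad
\varrho^2=2\cosh t-2\theta\cdot\sigma=4\sinh^2\tfrac t2+|\theta-\sigma|^2 .
\end{equation}
Since $a(p+1)=n$, equation \eqref{ie} becomes
\begin{equation}\label{cyl}
v=\K v^p,\qquad \K g(t,\theta)=\int_\R\int_{\Sp_+}k(t-\tau,\theta,\sigma)g(\tau,\sigma)\,d\sigma\,d\tau .
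\end{equation}
When $n=1$, $\Sp_+$ is a single point and $d\sigma$ is the unit mass.

\begin{lem}\label{kernel}
We have $k\le C\theta_n^s\varrho^{s-n}$. Consequently, for $0\le q<\frac{n-s}2$,
\begin{equation}\label{moment}
\int_\R\int_{\Sp_+}e^{q|t|}k(t,\theta,\sigma)\,d\sigma\,dt\le C_q\,\theta_n^s,
\end{equation}
and $\K$ maps bounded subsets of $L^\infty$ to bounded, uniformly equicontinuous sets.
\end{lem}

\begin{proof}
Treating $\beta\le\alpha$ and $\beta\ge\alpha$ separately, we get $\mathcal G\le C\beta^s\alpha^{-a}(\alpha+\beta)^{-s}$. Take $\alpha=\varrho^2$ and $\beta=4\theta_n\sigma_n$. From $\sigma_n\le\theta_n+\varrho$ we obtain $\sigma_n^2\le\alpha+\beta$, and the pointwise bound follows. The function $\varrho^{s-n}$ is locally integrable on the cylinder and decays like $e^{-(n-s)|t|/2}$, which gives \eqref{moment}. The same bound shows that $k$ is a limit of continuous, compactly supported kernels in the norm $\sup_\theta\iint|\cdot|\,d\sigma\,dt$. This implies equicontinuity.
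\end{proof}

Let $v\ge0$ be a bounded nonzero solution of \eqref{cyl}. Then $u>0$ in $\R^n_+$. On a ball compactly contained in $\R^n_+$, $u$ is the Riesz potential of the restriction of $u^p$ plus a smooth function. The usual bootstrap therefore gives $u\in C^\infty(\R^n_+)$. Approximating $u^p$ from below by test functions and using $u\le C|x|^{-a}$, we see that \eqref{pde} holds in distributions. If $v$ is periodic, \eqref{twosided} follows from \eqref{moment} and from the bound $k\ge c(\theta_n\sigma_n)^s$ for $|t|\le1$.

\subsection{Periodic solutions}
Set $k_T(t,\theta,\sigma)=\sum_{i\in\Z}k(t+iT,\theta,\sigma)$ and
$$D_hg(t,\theta)=g(t-h,\theta)-g(t+h,\theta).$$
Let $g$ be even and $T$-periodic in $t$. Then $D_hg$ is odd, and $g$ is nonincreasing on $[0,T/2]$ exactly when $D_hg\ge0$ on $(0,T/2)$ for all $0<h<T/2$. On odd $T$-periodic functions, $\K$ acts as the integral operator on $(0,T/2)\times\Sp_+$ with symmetric kernel
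$$k_T^-=k_T(t-\tau,\theta,\sigma)-k_T(t+\tau,\theta,\sigma).$$

\begin{lem}\label{cone}
The kernel $k_T^-$ is positive, and $\K\PP_T\subset\PP_T$. If $g\in\PP_T$ depends on $t$, then $D_h\K g>0$ on $(0,T/2)\times\Sp_+$ for all $0<h<T/2$.
\end{lem}

\begin{proof}
For $0<b\le4\theta_n\sigma_n$ the number $\theta\cdot\sigma-b/2$ lies in $[-1,1)$. Call it $\cos\phi$, with $0<\phi\le\pi$. Then
$$\varrho^2+b=2\cosh t-2\cos\phi=(2-2\cos\phi)\prod_{i\in\Z}\Big(1+\frac{t^2}{(\phi+2\pi i)^2}\Big).$$
Hence $(\varrho^2+b)^{-n/2}$ is a completely monotone function of $t^2$ that vanishes at infinity. By Bernstein's theorem it is a positive superposition of Gaussians $e^{-\xi t^2}$, $\xi>0$. The periodization of a Gaussian is strictly decreasing on $(0,T/2)$, by Jacobi's product formula. So the same is true of $k_T$, and $k_T^->0$.

Since $D_h$ commutes with $\K$, monotonicity in $t$ is preserved. If $g\in\PP_T$ depends on $t$, its least period is $T$. Then $D_hg\not\equiv0$, and the strict inequality follows.

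For the angular variable we use a reflection argument, as in \cite{BGW,RW}. Extend $g$ by zero to the whole sphere. For fixed $t,\tau$ and $b,\lambda>0$ consider
$$J(\theta,\lambda)=\int_{\Sp^{n-1}}\frac{\mathbf 1_{\{4\lambda\sigma_n>b\}}\,g(\tau,\sigma)}{(2\cosh(t-\tau)-2\theta\cdot\sigma+b)^{n/2}}\,d\sigma .$$
The numerator is a nondecreasing function of $\sigma_n$, and the remaining factor increases with $\theta\cdot\sigma$. Reflecting in the hyperplane that bisects two given values of $\theta$ shows that $J$ is a nondecreasing function of $\theta_n$. It is also nondecreasing in $\lambda$. Finally,
$$\K g(t,\theta)=\kappa\int_\R\int_0^\infty b^{s-1}J(\theta,\theta_n)\,db\,d\tau .\qedhere$$
\end{proof}

In particular, Delaunay solutions are strictly decreasing on $(0,T/2)$.

To let the period vary we rescale it to $1$. On $C(\R/\Z\times\overline{\Sp}_+)$ define
$$\K_Tg(t,\theta)=\K[g(\cdot/T,\cdot)](Tt,\theta)\quad(T>0),\qquad \K_0g=\K\bar g,$$
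where $\bar g$ is the mean of $g$ in $t$. All these operators preserve $\PP_1$.

\begin{lem}\label{family}
The operators $\K_T$ are compact and depend continuously, in operator norm, on $T\in[0,\infty)$.
\end{lem}

\begin{proof}
The kernel of $\K_T$ is $T\sum_ik(T(t-\tau+i),\theta,\sigma)$, and that of $\K_0$ is $\int_\R k\,dt$. If $k$ were continuous and compactly supported, the claim would be clear, at $T=0$ by convergence of Riemann sums. The operator norms are bounded by $\sup_\theta\iint|k|$, uniformly in $T$. We conclude by the approximation used in Lemma \ref{kernel}.
\end{proof}

\section{Technical results}

\subsection{Pohozaev identity}
For a vector field $X$ put
$$L_X(x,y)=X(x)\cdot\nabla_xG+X(y)\cdot\nabla_yG+\frac an\big(\dv X(x)+\dv X(y)\big)G .$$
By \eqref{partials},
\begin{equation}\label{LX}
|L_X|\le C\Big(\frac{|X(x)-X(y)|}{|x-y|}+\frac{|X(x)|}{x_n}+\frac{|X(y)|}{y_n}+|\nabla X(x)|+|\nabla X(y)|\Big)G .
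\end{equation}

\begin{lem}\label{poh}
Let $v\ge0$ be a bounded solution of \eqref{cyl}, and let $f=u^p$. For every $X\in C_c^\infty(\R^n_+;\R^n)$,
$$\iint L_X(x,y)f(x)f(y)\,dx\,dy=0 .$$
\end{lem}

\begin{proof}
Let $\phi_\lambda$ be the flow of $X$, and let $f_\lambda\,dx$ be the push-forward of $f\,dx$. Then $\dot f:=f_\lambda-f$ is supported in the support of $X$ and equals $-\lambda\dv(fX)+O(\lambda^2)$ uniformly. We change variables on the flow-invariant set of pairs with at least one point in that support. All integrals over this set converge, and we get
$$\iint\big[G(\phi_\lambda x,\phi_\lambda y)-G(x,y)\big]f(x)f(y)=2\int u\dot f+\iint G(x,y)\dot f(x)\dot f(y).$$
By \eqref{partials} we may differentiate under the integral sign at $\lambda=0$. The derivative of the right side is
$$2\int u^pX\cdot\nabla u=-\frac{2a}n\int u^{p+1}\dv X=-\frac an\iint\big(\dv X(x)+\dv X(y)\big)G(x,y)f(x)f(y).\qedhere$$
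\end{proof}

\begin{lem}\label{nobubble}
If $v\ge0$ is a bounded solution of \eqref{cyl} and $\sup_\theta v(t,\theta)\to0$ as $|t|\to\infty$, then $v\equiv0$.
\end{lem}

\begin{proof}
Fix $q\in(a,\frac{n-s}2)$ and put $W_\delta=e^{-q|t|}+\delta$ for $\delta>0$. By \eqref{moment}, $\K W_\delta\le C_0W_\delta$ with $C_0$ independent of $\delta$. We have $C_0v^{p-1}\le\frac12$ for large $|t|$. So the number $A_\delta=\sup v/W_\delta$ satisfies
$$v^p\le Ce^{-q|t|}+\frac{A_\delta}{2C_0}W_\delta .$$
Applying $\K$ gives $A_\delta\le CC_0+A_\delta/2$. Letting $\delta\to0$ and using \eqref{moment} once more, we obtain $v\le C\theta_n^se^{-q|t|}$. Since $q(p+1)>n\ge1$,
$$\int_{\R^n_+}\frac{u^{p+1}}{x_n}\,dx=\iint\frac{e^{-t}v^{p+1}}{\theta_n}\,d\theta\,dt<\infty .$$

Choose cut-off functions $0\le\chi_j\le1$ in $C_c^\infty(\R^n_+)$, equal to $1$ on an exhausting sequence of compact sets, with $|\nabla\chi_j|\le C/x_n$. For $X=\chi_jN$, \eqref{LX} gives $|L_X|\le C(x_n^{-1}+y_n^{-1})G$, which is integrable against $f(x)f(y)$. By Lemma \ref{poh} and dominated convergence,
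$$\iint(\partial_{x_n}+\partial_{y_n})G(x,y)\,f(x)f(y)\,dx\,dy=0 .$$
The kernel here equals $4(x_n+y_n)\partial_\beta\mathcal G>0$. Hence $f\equiv0$.
\end{proof}

\subsection{A priori estimates}
We use the theorem of Chen, Li and Ou \cite{CLO} and Li \cite{Li}: every positive, locally bounded solution of
\begin{equation}\label{whole}
U(z)=\gamma\int_{\R^n}|z-w|^{-2a}U(w)^p\,dw
\end{equation}
has the form $c_1(1+c_2|z-z_0|^2)^{-a}$ with $c_1,c_2>0$. Distances on the cylinder are measured in $\R^{n+1}$.

\begin{lem}\label{blow}
Let $v_j\ge0$ be bounded solutions of $v_j=\K v_j^p+\lambda_j$, where the constants $\lambda_j\ge0$ are bounded. Suppose that $M_j=v_j(0,\theta_j)\to\infty$ with $\theta_j\cdot N\ge\frac12$, and put $\ep_j=M_j^{-1/a}$. Suppose also that $v_j\le CM_j$ within distance $R_j\ep_j$ of $(0,\theta_j)$, where $R_j\to\infty$. Then a subsequence of
$$U_j(z)=M_j^{-1}u_j(\theta_j+\ep_jz)$$
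converges locally uniformly to a solution of \eqref{whole} with $U(0)=1$.
\end{lem}

\begin{proof}
By \eqref{H}, for fixed $R$ and $|z|\le R/2$,
$$U_j(z)=\gamma\int_{|w|<R}|z-w|^{-2a}U_j(w)^p\,dw+h_{j,R}(z)+o(1),$$
uniformly in $z$. Here $h_{j,R}>0$ is the contribution of $|w|\ge R$ to the Green integral. We have $h_{j,R}(0)\le1$, and $|\nabla\log h_{j,R}|\le2n/R+C\ep_j$ by \eqref{loggrad}. So a subsequence of $U_j$ converges locally uniformly to some $U$ with $U(0)=1$. Letting $R\to\infty$ we find
$$U(z)=\gamma\int_{\R^n}|z-w|^{-2a}U(w)^p\,dw+c$$
with a constant $c\ge0$. Since $U\ge c$ and $2a<n$, the integral can converge only if $c=0$.
\end{proof}

\begin{lem}\label{univ}
For every $\Lambda\ge0$ there is $C=C(n,s,\Lambda)$ with the following property. If $v\in\PP_T$ solves $v=\K v^p+\lambda$ with $0\le\lambda\le\Lambda$, then
$$v(t,\theta)\le Cd^{-a},\qquad d=(t^2+|\theta-N|^2)^{1/2},$$
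whenever $|t|\le T/2$ and $0<d\le\frac12$. If $v$ is independent of $t$, then $\|v\|\le C$.
\end{lem}

\begin{proof}
Otherwise there are solutions $v_j\in\PP_{T_j}$ and points $Q_j$ with $d_j^av_j(Q_j)\to\infty$. Let $Q_j'$ maximize $(d_j/2-|Q-Q_j|)^av_j(Q)$ over $|Q-Q_j|\le d_j/2$. Put
$$M_j=v_j(Q_j'),\qquad \ep_j=M_j^{-1/a},\qquad \delta_j=d_j/2-|Q_j'-Q_j| .$$
Then $\delta_j/\ep_j\to\infty$, and $v_j\le2^aM_j$ within distance $\delta_j/2$ of $Q_j'$. After a translation in $t$, Lemma \ref{blow} applies at $Q_j'$. The limit $U$ tends to zero at infinity.

On the other hand, $Q_j'$ is at distance at least $\delta_j$ from $T_j\Z\times\{N\}$. By the monotonicity of $v_j$, it can be joined to this set by a path along which $v_j\ge M_j$. Hence $\max_{|z|=R}U\ge1$ for every $R$, a contradiction.

If $v$ is independent of $t$, apply the estimate with $T=1$ at the point $(\frac12,N)$.
\end{proof}

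\subsection{Long periods}
For $0\le\lambda\le1$ let
$$w_\lambda(t)=1-\tfrac\lambda4(1-\cos2\pi t).$$
This weight belongs to $\PP_1$, takes values in $[\frac12,1]$, and satisfies $w_\lambda(0)=1$.

\begin{prop}\label{long}
For every $M>0$ there is $T_1$ with the following property. If $T\ge T_1$, $0\le\lambda\le1$, and $v\in\PP_T$ satisfies
$$v=\K\big(w_\lambda(t/T)\,v^p\big),\qquad 0<\|v\|\le M,$$
then $\lambda=0$ and $v$ is independent of $t$.
\end{prop}

\begin{proof}
Put $g=w_\lambda(t/T)v^p\in\PP_T$. If $g$ is independent of $t$, then so is $v=\K g$, and hence $\lambda=0$. So suppose that there is a sequence of solutions with $T_j\to\infty$ for which $g_j$ depends on $t$.

Since $\|v_j\|\le C\|v_j\|^p$, the heights are bounded below. By Lemma \ref{kernel}, a subsequence converges locally uniformly to a nonzero solution $v_\infty$ of \eqref{cyl}, which is even and nonincreasing in $|t|$. As $t\to\infty$, $v_\infty$ tends uniformly to a function $\omega(\theta)$ with $\omega=\K\omega^p$. By Lemma \ref{nobubble}, $\omega\not\equiv0$. Choose $t_j\to\infty$ so slowly that $t_j/T_j\to0$ and $v_j(t_j+\cdot,\cdot)\to\omega$ locally uniformly.

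By Lemma \ref{cone}, $z_j=D_1v_j$ is positive on $\Omega_j=(0,T_j/2)\times\Sp_+$. The monotonicity of the weight and the convexity of $v\mapsto v^p$ give $D_1g_j\ge V_jz_j$ on $\Omega_j$, where
$$V_j(t,\theta)=p\,w_{\lambda_j}\big((t+1)/T_j\big)\,v_j(t+1,\theta)^{p-1}.$$
Therefore $z_j\ge\int_{\Omega_j}k^-_{T_j}V_jz_j$. For any $\psi\ge0$ we have
$$2\psi(Q)\psi(Q')\le\psi(Q)^2\frac{z_j(Q')}{z_j(Q)}+\psi(Q')^2\frac{z_j(Q)}{z_j(Q')} .$$
Since $k^-_{T_j}$ is positive and symmetric, it follows that
$$\iint_{\Omega_j\times\Omega_j}k^-_{T_j}\,(V_j\psi)(Q)\,(V_j\psi)(Q')\le\int_{\Omega_j}V_j\psi^2 .$$

Take $\psi=\omega(\theta)\mathbf 1_{\{|t-t_j|<L\}}$. After translation by $t_j$ we have $k^-_{T_j}\to k$ off the diagonal and $V_j\to p\,\omega^{p-1}$. Fatou's lemma yields
$$p^2\int_{-L}^L\int_{-L}^L\iint_{\Sp_+\times\Sp_+}k(t-\tau,\theta,\sigma)\,\omega(\theta)^p\omega(\sigma)^p\le2Lp\int_{\Sp_+}\omega^{p+1}.$$
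Divide by $2L$ and let $L\to\infty$. Since $\K\omega^p=\omega$, we obtain $p^2\int\omega^{p+1}\le p\int\omega^{p+1}$. This is impossible because $p>1$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Let $F_T(v)=\K_Tv^p$ and $\mathcal B_M=\{v\in\PP_1:\|v\|<M\}$. By Lemmas \ref{cone} and \ref{family}, $(T,v)\mapsto F_T(v)$ is a completely continuous map from $[0,\infty)\times\PP_1$ to $\PP_1$. We write $i(F,\mathcal B_M)$ for the fixed point index relative to the cone $\PP_1$, and use its normalization, additivity and homotopy invariance \cite[\S11]{Am}.

\subsection{Period zero}
Suppose that $v=F_0(v)+\lambda$ with $\lambda\ge0$. Then $v$ is independent of $t$ and solves $v=\K v^p+\lambda$. Its minimum $\underline v$ over $\{\theta_n\ge\frac12\}$ satisfies $\underline v\ge c\,\underline v^p+\lambda$, so $\lambda$ is bounded by a constant depending only on $n$ and $s$. By Lemma \ref{univ}, the same is true of $\|v\|$. The homotopy $F_0+\lambda$ therefore shows that $i(F_0,\mathcal B_M)=0$ for large $M$.

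For small $M$ the index is $1$, because $\|F_0(v)\|\le C\|v\|^p$. Thus homogeneous solutions exist, and $M_0<\infty$. They are exactly the nonzero fixed points of $F_0$, so by additivity
\begin{equation}\label{i0}
i(F_0,\mathcal B_M)=0\qquad\text{for every }M>M_0 .
\end{equation}

\subsection{Long periods}
Fix $M>M_0$ and let $T_1$ be given by Proposition \ref{long}. The maps $v\mapsto\K_{T_1}(w_\lambda v^p)$, $0\le\lambda\le1$, have no fixed point of height $M$, since it would be a homogeneous solution.

The maps $v\mapsto\vartheta\,\K_{T_1}(w_1v^p)$, $0\le\vartheta\le1$, have none either. Indeed, if $v$ were one, then $\vartheta>0$, and $\vartheta^{1/(p-1)}v$ would contradict Proposition \ref{long} with $\lambda=1$.

These two homotopies join $F_{T_1}$ to the zero map. Hence
\begin{equation}\label{i1}
i(F_{T_1},\mathcal B_M)=1 .
\end{equation}

\subsection{Conclusion}
By \eqref{i0} and \eqref{i1}, there is $T\in[0,T_1]$ for which $F_T$ has a fixed point $v$ with $\|v\|=M$. Since $M>M_0$, $v$ depends on $t$, and in particular $T>0$. Thus $v(t/T,\theta)$ is a Delaunay solution of height $M$. Its remaining properties were proved in Section 2. \qed

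\section{Proof of Theorem \ref{th2}}

By \eqref{k},
$$S(T):=\sum_{i\ne0}k(iT,N,N)=2\kappa\,4^{-a}\sum_{i\ge1}\int_0^1\frac{b^{s-1}\,db}{(\sinh^2(iT/2)+b)^{n/2}} .$$
This function is continuous and decreases strictly from $+\infty$ to $0$. By \eqref{H}, equation \eqref{Tstar} says that $S(T_*)=H_0$.

Let $v_j$ be as in the theorem. We drop the index $j$ and put $\ep=\|v\|^{-1/a}$, $\ell=\min\{T,1\}$ and $f=u^p$. All constants are independent of $j$.

Lemma \ref{blow} applies at $(0,N)$. The limit is the unique solution $U$ of \eqref{whole} with $\max U=U(0)=1$. Set $A_0=\int U^p$. Since $v(iT,N)=\|v\|$ for all $i\in\Z$ and $U$ decays, we must have $\ep/\ell\to0$.

Write $B_r$ for the Euclidean ball of radius $r$ centred at $N$. On $B_{\ell/4}$ we have $|t|\le T/3$, and Lemma \ref{univ} gives
\begin{equation}\label{iso}
u(x)\le C|x-N|^{-a}.
\end{equation}
For $0<r\le\ell/4$ define
$$m(r)=\int_{B_r}f,\qquad h(r)=\int_{\R^n_+\setminus B_r}G(N,y)f(y)\,dy,\qquad \Phi(r)=r^{-2a}m(r)+h(r).$$
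On $B_{1/2}$ the function $G(N,y)$ is comparable to $|y-N|^{-2a}$. Hence $\Phi(r)$ and $\Phi(r')$ are comparable whenever $r$ and $r'$ are.

\subsection{A Harnack inequality}
We claim that
\begin{equation}\label{harnack}
\max_{\partial B_r}u\le C\Phi(r),\qquad 0<r\le r_1:=\ell/8 .
\end{equation}
Let $A$ be the best constant in this inequality for the given solution. It is finite because $\Phi\ge h(r_1)>0$.

Take $x\in\partial B_r$ and $0<\zeta\le\frac12$. On the ball $\{|y-x|<\zeta r\}$ we have $u\le CA\Phi(r)$. For points outside $B_{r_1}$ this follows from the monotonicity of $v$, by comparison with a point of $\partial B_{r_1}$. On the same ball $u^{p-1}\le Cr^{-2s}$ by \eqref{iso}. So this ball contributes at most $C\zeta^{2s}A\Phi(r)$ to the integral \eqref{ie}.

The rest of $B_{2r}$ contributes at most $C_\zeta r^{-2a}m(2r)$. The complement of $B_{2r}$ contributes at most $Ch(2r)$, by \eqref{loggrad}. Altogether $A\le C\zeta^{2s}A+C_\zeta$, and \eqref{harnack} follows on taking $\zeta$ small.

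\subsection{The balancing condition}
Let $r\le r_1/2$ and $0<\eta<\frac12$. We apply Lemma \ref{poh} with
$$X(x)=\chi(|x-N|/r)\,(x-N),$$
where $\chi$ is smooth, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. There are four kinds of pairs $(x,y)$.
\begin{itemize}
\item If $x,y\in B_{\eta r}$, the Riesz kernel in \eqref{H} contributes nothing to $L_X$, by homogeneity. So $L_X=-2aH_0+O(\eta)$.
\item If $x\in B_{\eta r}$ and $y\notin B_{2r}$, then $L_X=aG(N,y)(1+O(\eta))$ by \eqref{loggrad}. The symmetric case is the same.
\item If $x,y\notin B_{2r}$, then $L_X=0$.
\item Otherwise one of the points lies in $B_{2r}\setminus B_{\eta r}$. Since $|L_X|\le CG$ by \eqref{LX}, these pairs contribute at most
$$C\int_{B_{2r}\setminus B_{\eta r}}u^{p+1}\le C_\eta r^n\Phi(r)^{p+1}.$$
\end{itemize}
By \eqref{harnack} we also have
$$m(r)-m(\eta r)\le C_\eta r^n\Phi(r)^p,\qquad h(r)-h(2r)\le Cr^{2s}\Phi(r)^p .$$
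So replacing $m(\eta r)$ by $m(r)$ and $h(2r)$ by $h(r)$ creates a further error of at most $C_\eta r^n\Phi^{p+1}$. Introduce the scale invariant quantities
$$\mu(r)=r^{-a}m(r),\qquad \nu(r)=r^ah(r),$$
for which $\mu+\nu=r^a\Phi$. We have shown that
\begin{equation}\label{balance}
\big|\mu\nu-H_0r^{2a}\mu^2\big|\le C\eta\,(\mu\nu+r^{2a}\mu^2)+C_\eta(\mu+\nu)^{p+1}.
\end{equation}
Moreover, \eqref{harnack} gives
\begin{equation}\label{ode}
0\le r\mu'+a\mu=r^{1-a}m'\le C(\mu+\nu)^p .
\end{equation}

\subsection{The blow-up is simple}
Use \eqref{balance} with one fixed small $\eta$, together with \eqref{ode}. We find constants $\delta\in(0,\frac1{16})$ and $\mu_0>0$ such that, for $r\le r_0:=\delta\ell$,
\begin{equation}\label{trap}
\nu\le\mu\le\mu_0\quad\Longrightarrow\quad \nu\le\tfrac12\mu\ \text{ and }\ r\mu'\le-\tfrac a2\mu .
\end{equation}
For fixed $R$, the convergence to $U$ and the identity $h(r)=u(N)-\int_{B_r}G(N,\cdot)f$ give
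$$\mu(R\ep)\to R^{-a}\int_{|w|<R}U^p,\qquad \nu(R\ep)\to\gamma R^a\int_{|w|>R}|w|^{-2a}U^p=O(R^{a-n}).$$
Since $a-n<-a$, we have $\nu<\mu<\mu_0$ at $r=R\ep$ when $R$, and then $j$, are large. By \eqref{trap} and continuity, these inequalities persist on all of $[R\ep,r_0]$, and
$$\mu(r)\le\mu(R\ep)\,(R\ep/r)^{a/2}\quad\text{there}.$$
Now \eqref{ode} gives $rm'/m\le C\mu^{p-1}$ on this interval. Integrating,
$$0\le\log\frac{m(r_0)}{m(R\ep)}\le C\mu(R\ep)^{p-1}\le CR^{-2s}.$$
As $R$ is arbitrary, we conclude that
\begin{equation}\label{mass}
m(r_0)=(A_0+o(1))\,\ep^a,\qquad \ep^{-a}f\mathbf 1_{B_{r_0}}\,dx\rightharpoonup A_0\,\delta_N .
\end{equation}

\subsection{The limiting period}
By \eqref{mass} and $\ep/\ell\to0$, we have $\mu(r_0)\to0$. Divide \eqref{balance} at $r=r_0$ by $\mu^2$, let $j\to\infty$, and then let $\eta\to0$. This yields
\begin{equation}\label{final}
r_0^{2a}\Big(\frac{h(r_0)}{m(r_0)}-H_0\Big)\longrightarrow0 .
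\end{equation}

Suppose that $T\to0$ along a subsequence. The ball $e^TB_{r_0}$ is disjoint from $B_{r_0}$, and $f$ has mass $e^{aT}m(r_0)$ on it. There $G(N,\cdot)\ge cT^{-2a}$. Hence $r_0^{2a}h(r_0)/m(r_0)\ge c\,\delta^{2a}$, while $r_0^{2a}H_0\to0$. This contradicts \eqref{final}. So $T$ and $r_0$ are bounded below, and $h(r_0)/m(r_0)\to H_0$.

We now compute this ratio directly. On the part of $\{|t|\le T/2\}$ outside $B_{r_0}$ we have $v\le C\ep^a$, by \eqref{harnack}, the inequality $\nu\le\mu$ and monotonicity. By \eqref{moment}, this region and its translates contribute $O(\ep^{ap})=o(\ep^a)$ to
$$h(r_0)=\iint_{e^\tau\sigma\notin B_{r_0}}k(\tau,N,\sigma)\,v(\tau,\sigma)^p\,d\sigma\,d\tau .$$
By \eqref{mass}, the translates of $B_{r_0}$ contribute $(S(T)+o(1))\,m(r_0)$. Therefore $S(T)\to H_0$, which means that $T\to T_*$.

The bound $v\le C\ep^a$ holds in the same way outside the translates of any fixed smaller ball centred at $N$, with $C$ depending on the ball. Inserting this bound and \eqref{mass} into $v=\K v^p$, and using $\|v\|\ep^a=1$, we obtain \eqref{limit}.

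\subsection{Bounds for the period}
Suppose finally that there are Delaunay solutions with $T_j\to0$ or $T_j\to\infty$. By what we have just proved, their heights are bounded by some $M$. Proposition \ref{long} excludes $T_j\to\infty$.

In the other case, rescale the period to $1$. The mean of $\K_Tg$ is $\K_0g$, and $\K_T-\K_0$ annihilates functions independent of $t$. So
$$v_j-\bar v_j=(\K_{T_j}-\K_0)\big(v_j^p-(\bar v_j)^p\big),$$
and therefore
$$\|v_j-\bar v_j\|_\infty\le pM^{p-1}\|\K_{T_j}-\K_0\|\,\|v_j-\bar v_j\|_\infty .$$
By Lemma \ref{family}, $v_j=\bar v_j$ for large $j$. This contradiction completes the proof. \qed

\end{document}
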